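\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs,geometry,hyperref}
\begin{document}

\title{\bf Non-Perturbative Topological Classification of a $4D$ AdS Black Hole with Non-Minimal Maxwell Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the thermodynamic topology of electric AdS black holes with the coupling $2\lambda R^{\mu\nu}F_{\mu\alpha}F_\nu{}^{\alpha}$, without expanding in $\lambda$. Working to first order at $\lambda=0.001$, Rahmani and Sadeghi reported a change from the van der Waals class $W=+1$ to the Hawking--Page class $W=0$ near $Q=0.12$. The metric and Palatini formulations of their action have the same first-order solution, and we treat both. In the Palatini formulation we obtain the black holes in closed form and classify them for every charge, pressure and coupling for which the photon kinetic term has the correct sign. For $\lambda>0$ the class changes at exactly $Q=2\sqrt\lambda$, at every pressure. For $\lambda<0$ three further classes appear, in which $W$ depends on the temperature. In the metric formulation the same value $2\sqrt\lambda$ is the threshold for extremal horizons. There, however, we prove a temperature bound that excludes the Hawking--Page class for all $0<Q\neq2\sqrt\lambda$, provided the effective gravitational coupling is positive on and outside the horizon.
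\end{abstract}

\noindent PACS numbers: 04.70.Dy, 04.50.Kd, 04.20.Jb, 05.70.Ce\\

\noindent\textbf{Keywords:} AdS black holes, Non-minimal coupling, Thermodynamic topology, Palatini formulation, Exact solutions.

\section{Introduction}\label{intro}

Black holes in anti-de Sitter (AdS) space can be in equilibrium with a heat bath, and their phases probe the underlying theory of gravity. Neutral black holes undergo the Hawking--Page transition~\cite{HP}. In Einstein--Maxwell theory any fixed non-zero charge changes this picture, and at low pressure the system behaves like a van der Waals fluid~\cite{CEJM,KM}.

Wei, Liu and Mann expressed this difference through an integer $W$, the sum of the winding numbers of all equilibrium states~\cite{WLM1}, and identified four basic classes~\cite{WLM2}. Later work found systems in which $W$ depends on the temperature~\cite{Wu1,Wu2,Wu3}. The most recent such subclass was located numerically in gauged supergravity~\cite{Yin}. A review is given in Ref.~\cite{review}.

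Couplings of the field strength to curvature~\cite{BL} are a natural setting for these ideas. Exact solutions are known for special combinations of couplings and for magnetic fields~\cite{BBL,BLZ}. In a duality-invariant non-minimal theory, Cano and Murcia found exact extremal near-horizon geometries with a minimal charge~\cite{CM}. Born--Infeld theory also has a charge threshold~\cite{RT}, and a charge-driven change of topological class is known there~\cite{BI}.

The closest earlier work is that of Rahmani and Sadeghi~\cite{RS}, who studied the coupling of the Maxwell field to the Ricci tensor. From a solution valid to first order in the coupling $\lambda$, evaluated at $\lambda=0.001$, they assigned $W=+1$ to $Q\gtrsim0.12$ and $W=0$ to $Q\lesssim0.12$. They concluded that the coupling extends the Hawking--Page class to charged black holes.

A first-order calculation cannot settle this question. The value of $W$ is fixed by the smallest black holes, for which the expansion parameter $\lambda Q^2/r_h^4$ need not be small. Indeed, as $r_h\to0$ the temperature of Ref.~\cite{RS} behaves as $+\lambda Q^2/(2\pi r_h^5)$, which indicates $W=0$. The radial component of the vector field in the same paper behaves as $-\lambda Q^4/r_h^6$, which indicates $W=+1$.

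Our aim is to remove the expansion. The action can be varied with the Levi-Civita connection (the metric formulation, used in Ref.~\cite{RS}) or with an independent connection (the Palatini formulation). The two choices first differ at order $\lambda^2$. In Sec.~\ref{sec2} we solve the Palatini theory exactly, using the known map from Ricci-based gravity to Einstein gravity with nonlinear electrodynamics~\cite{AOOR}. In Sec.~\ref{sec3} we classify these black holes completely, and then prove a bound on the exact solutions of the metric theory. The charged Hawking--Page class turns out to occur in the first formulation and to be obstructed in the second.

\section{Conventional Thermodynamic Analysis: Exact Results}\label{sec2}

\subsection{The Action and Solutions}

The action of Ref.~\cite{RS} can be written as
\begin{equation}\label{action}
I=\int d^4x\sqrt{-g}\left[\tfrac12\mathcal G^{\mu\nu}R_{\mu\nu}-\Lambda-\tfrac14F_{\mu\nu}F^{\mu\nu}\right],
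\qquad
\mathcal G^{\mu\nu}=g^{\mu\nu}+4\lambda F^{\mu\alpha}F^{\nu}{}_{\alpha},
\end{equation}
with $\Lambda=-3/l^2=-8\pi P$. We define
\begin{equation}
\eta=\frac{8\lambda}{l^2},\qquad \alpha=1-8\lambda\Lambda=1+3\eta .
\end{equation}
On the AdS vacuum the photon Lagrangian is $-\frac{\alpha}{4}F^2$, so we assume $\alpha>0$. This is automatic for $\lambda>0$. We take $\lambda\ne0$ and $Q>0$ throughout.

Consider a spherically symmetric electric configuration,
\begin{equation}
ds^2=g_{ab}\,dx^adx^b+r^2d\Omega^2,\qquad F=E\,\epsilon ,
\end{equation}
where $\epsilon$ is the volume form of the two-dimensional metric $g_{ab}$. The rotation group is compact, so this ansatz may be inserted in the action~\cite{Palais}. The useful variables are
\begin{equation}\label{vars}
z=4\lambda E^2,\qquad \rho^2=r^2(1-z),\qquad r=\rho\,e^{\chi}.
\end{equation}
One has $\mathcal G^{ab}=(1-z)g^{ab}$, while $\mathcal G^{\mu\nu}$ equals $g^{\mu\nu}$ along the sphere. We require $z<1$, which means that the effective gravitational coupling is positive.

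\emph{Metric formulation.} Let $R_2$ be the scalar curvature of $g_{ab}$. Since $g^{ab}R_{ab}=R_2-2\Box r/r$, the curvature term reduces, up to a total derivative, to
\[
\tfrac12\rho^2R_2+1+\nabla r\cdot\nabla\big[r(1-z)\big]
=\tfrac12\rho^2R_2+1+(\nabla\rho)^2-\rho^2(\nabla\chi)^2 .
\]

\emph{Palatini formulation.} Varying a torsion-free connection gives $\nabla_\sigma(\sqrt{-g}\,\mathcal G^{\mu\nu})=0$. The connection is therefore the Levi-Civita connection of the metric $\hat g$ defined by $\sqrt{-\hat g}\,\hat g^{\mu\nu}=\sqrt{-g}\,\mathcal G^{\mu\nu}$. Here $\hat g=g_{ab}dx^adx^b+\rho^2d\Omega^2$. The curvature term becomes the Einstein--Hilbert term of $\hat g$, which reduces to $\frac12\rho^2R_2+1+(\nabla\rho)^2$.

We impose $E\epsilon=dA$ with a Lagrange multiplier. Varying $A$ makes the multiplier a constant, the conserved charge $Q$. Both formulations are then described by
\begin{equation}\label{L2}
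\mathcal L=\tfrac12\rho^2R_2+(\nabla\rho)^2-\kappa\rho^2(\nabla\chi)^2+V(\rho,E),
\end{equation}
with $\kappa=1$ in the metric case, $\kappa=0$ in the Palatini case, and
\begin{equation}\label{V}
V=1-QE+r^2\left(\tfrac12E^2-\Lambda\right)
 =1+\frac{3\rho^2}{l^2}-QE+\frac{\alpha\rho^2E^2}{2(1-z)} .
\end{equation}
Because $\chi=2\lambda E^2+O(\lambda^2)$, the term containing $\kappa$ is of order $\lambda^2$.

For static fields put $g_{ab}dx^adx^b=-B\,dt^2+n^2dx^2/B$, and let a prime denote $d/dx$. The Lagrangian density becomes $n^{-1}(\rho\rho'B'+B\rho'^2-\kappa B\rho^2\chi'^2)+nV$. Varying $B$, $n$, $E$ and $\rho$, setting $n=1$, and using the first equation to simplify the others, we find
\begin{align}
\rho''&=-\kappa\rho\chi'^2, & (B\rho\rho')'&=V,\label{eom1}\\
2\kappa\,\frac{d\chi}{dE}\,(B\rho^2\chi')'&=-\partial_EV, & \rho B''+2\rho'B'&=\partial_\rho V.\label{eom2}
\end{align}

By an \emph{admissible black hole} we mean a smooth solution on $x\ge x_h$ such that:
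\begin{itemize}
\item $B(x_h)=0$, and $B>0$ for $x>x_h$;
\item $r>0$, $E>0$ and $z<1$ for all $x\geq x_h$;
\item $E\to0$ and $\rho'\to1$ as $x\to\infty$.
\end{itemize}
The last limit is the usual normalization of $t$. The field $E$ cannot vanish, since the first equation in \eqref{eom2} would then give $Q=0$. Thus $E>0$ only says that $E$ has the Coulomb sign. The Hawking temperature and the Wald entropy~\cite{Wald}, normalized as in Ref.~\cite{RS}, are
\begin{equation}\label{TS}
T=\frac{B'(x_h)}{4\pi}=\frac{V_h}{4\pi\rho_h\rho'_h},\qquad S=\pi\rho_h^2 .
\end{equation}

\emph{The exact solution.} Set $\kappa=0$. Then $\rho''=0$, so we may take $x=\rho$. The equation $\partial_EV=0$ is algebraic and gives
\begin{equation}\label{gauss}
\rho^2=\frac{Q(1-z)^2}{\alpha E},\qquad r^2=\frac{Q(1-z)}{\alpha E},\qquad
\frac{d\rho}{dE}=-\frac12\sqrt{\frac{Q}{\alpha E^3}}\,(1+3z).
\end{equation}
The branch that reaches infinity is $0<E<E_m$, where
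\begin{equation}
E_m=\frac1{2\sqrt\lambda}\quad(\lambda>0),\qquad E_m=\frac1{\sqrt{12|\lambda|}}\quad(\lambda<0).
\end{equation}
Both $\rho$ and $r$ decrease strictly with $E$ on this interval. For $\lambda>0$ they vanish at $E_m$. For $\lambda<0$ the function $\rho(E)$ has a positive minimum at $E_m$, where the smooth solution ends. Substituting \eqref{gauss} in \eqref{V},
\begin{equation}\label{Von}
V=1+\frac{3\rho^2}{l^2}-\frac{QE}{2}(1+z).
\end{equation}
Integrating $(\rho B)'=V$ then gives
\begin{align}
ds^2&=-B\,dt^2+\frac{d\rho^2}{B}+r^2d\Omega^2,\qquad B=\frac{2\,[m(\rho)-M]}{\rho},\label{sol}\\
m(\rho)&=\frac\rho2+\frac{\rho^3}{2l^2}+\frac Q4\sqrt{\frac{QE}{\alpha}}\left(1+\frac45z+\frac13z^2\right).\label{m}
\end{align}
One checks $2\,dm/d\rho=V$ using \eqref{gauss}. The second equation in \eqref{eom2} is the derivative of $(\rho B)'=V$, so it also holds. At large radius $B=1+r^2/l^2-2M/r+O(r^{-2})$, which identifies $M$ as the mass. Every admissible Palatini black hole is of this form.

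For $\lambda>0$ the last term of \eqref{V} is, up to the factor $\alpha$, the electrostatic Lagrangian of Kruglov's rational electrodynamics on the metric $\hat g$. The Gauss law and electric potential of that model were obtained in Ref.~\cite{Kr1}, which treats $\Lambda=0$. Its magnetic AdS black holes were studied in Ref.~\cite{Kr2}.

\subsection{Thermodynamic Results}\label{thermo}

Unless stated otherwise, the results up to Sec.~\ref{tneg} concern the solution \eqref{sol}. With $E$ and $z$ evaluated on the horizon, the enthalpy, temperature and electric potential are
\begin{equation}\label{thermoq}
M=m(\rho_h),\qquad T=\frac{V(\rho_h)}{4\pi\rho_h},\qquad
\Phi=\int_{\rho_h}^\infty E\,d\rho=\sqrt{\frac{QE}{\alpha}}\left(1+\frac35z\right).
\end{equation}
Since $V$ is stationary in $E$, its derivative with respect to $Q$ at fixed $\rho$ is $-E$. Hence the first law $dM=T\,dS+\frac12\Phi\,dQ$ holds exactly at fixed $P$ and $\lambda$. The factor $\frac12$ comes from the normalization of $Q$.

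Expanding to first order reproduces the function $H=-\ln(d\rho/dr)=-6\lambda Q^2/r^4$, the entropy and the potential of Ref.~\cite{RS}:
\begin{equation}\label{first}
S=\pi r_h^2-\frac{4\pi\lambda Q^2}{r_h^2},\qquad
\Phi=\frac Q{r_h}+\lambda\left(\frac{8\Lambda Q}{r_h}+\frac{2Q^3}{5r_h^5}\right).
\end{equation}
The correction to the mass is $\lambda(c_1\Lambda Q^2/r_h+c_2Q^4/r_h^5-Q^2/r_h^3)$ with $(c_1,c_2)=(3,\frac3{10})$, whereas Ref.~\cite{RS} quotes $(1,\frac15)$. The first law provides a check. For general coefficients,
\[
2\left(\frac{\partial M}{\partial Q}\right)_S=\frac Q{r_h}+\lambda\left[4(c_1-1)\frac{\Lambda Q}{r_h}+(8c_2-2)\frac{Q^3}{r_h^5}\right],
\]
and this equals $\Phi$ only for $(3,\frac3{10})$.

The phase structure follows from two identities. The first, which again uses $\partial_EV=0$, is
\begin{equation}\label{mono}
\rho\,\frac{dV}{d\rho}=r^2(E^2-2\Lambda)=2(V-1+QE)>0 .
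\end{equation}
So $V$ increases strictly with $\rho$. If $V(\rho_h)>0$, then $B>0$ for all $\rho>\rho_h$, and $\rho_h$ is the outermost horizon. The non-extremal black holes therefore fill a single interval $r_m<r_h<\infty$, on which $dS/dr_h>0$, and $T\to\infty$ as $r_h\to\infty$. We write
\[
T_0=\lim_{r_h\to r_m}T .
\]

Next, Eqs.~\eqref{gauss}, \eqref{Von} and \eqref{mono} give
\begin{equation}\label{slope}
4\pi\rho_h^2\,\frac{dT}{d\rho_h}=V-2+2QE=Q\,D(E)-1,\qquad
D(E)=\frac E2(3-z)+\frac{3(1-z)^2}{\alpha l^2E}.
\end{equation}
The heat capacity $C_P$ has the sign of $QD-1$, and $D$ does not depend on $Q$. The second identity is the factorization
\begin{equation}\label{factor}
\frac{dD}{dE}=\frac32(1-z)-\frac{3(1-z)(1+3z)}{\alpha l^2E^2}
=\frac{3(1-z)}{2\alpha E^2}\left(E^2-\frac2{l^2}\right).
\end{equation}
The point $E_c=\sqrt2/l$, where $z=\eta$, lies in $(0,E_m)$ exactly when $\eta<1$. In that case $D$ falls from $+\infty$ to a minimum at $E_c$ and then rises to $D(E_m)$. For $\eta\ge1$ it decreases throughout. Define
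\begin{equation}\label{Qc}
Q_1=\frac1{D(E_m)},\qquad Q_c=\frac1{D(E_c)}=\frac l{\sqrt2}\,\frac{1+3\eta}{3+\eta}\quad(\eta<1),
\end{equation}
and put $Q_c=Q_1$ for $\eta\ge1$. In order of increasing $r_h$, the signs of $C_P$ are
\begin{equation}\label{pattern}
\begin{cases}
(-,+) & \text{if } Q\le Q_1\text{ and }Q<Q_c,\\
(+,-,+) & \text{if } Q_1<Q<Q_c,\\
(+) & \text{if } Q\ge Q_c .
\end{cases}
\end{equation}
Every turning point of $T$ is a physical black hole, because $V=\rho\,dV/d\rho>0$ there. In particular, there are never more than three branches.

For $\eta<1$ the two turning points merge at $Q=Q_c$, $E=E_c$. Using $V=2(1-QE)$ at this point, we find
\begin{equation}\label{crit}
r_c^2=\frac{l^2}{2}\,\frac{1-\eta}{3+\eta},\qquad
T_c=\frac1{\pi l}\sqrt{\frac2{3+\eta}},\qquad
\frac{2r_cP_c}{T_c}=\frac38\sqrt{1-\eta}.
\end{equation}
At $\eta=0$ these are the Reissner--Nordstr\"om--AdS values~\cite{KM}.

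\subsubsection{Large Charge Regime}\label{lc}

Let $\lambda>0$. As $E\to E_m$ we have $z\to1$ and $\rho\to0$, so
\begin{equation}\label{Qstar}
V\to1-\frac Q{Q_*},\qquad Q_1=Q_*,\qquad\text{where}\quad Q_*=2\sqrt\lambda .
\end{equation}
For $Q>Q_*$ the function $V$ has exactly one zero. This is the extremal horizon, and $T_0=0$.

\begin{itemize}
\item \textbf{Critical pressure}: Equation~\eqref{Qc} reads $Q_*/Q_c=\tanh(3\,\mathrm{artanh}\sqrt\eta)$. A critical point therefore exists if and only if $Q>Q_*$. It is unique, and its pressure is
\begin{equation}\label{Pc}
P_c=\frac3{64\pi\lambda}\tanh^2\!\left[\frac13\,\mathrm{artanh}\frac{2\sqrt\lambda}{Q}\right].
\end{equation}

\item \textbf{First-order transition}: For $P<P_c$, that is $Q<Q_c$, three branches coexist at every temperature $\bar T$ between the two turning values. The free energies $F=M-TS$ of the large and small black holes differ by
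\[
F_l-F_s=\int_{S_s}^{S_l}\big[T(S)-\bar T\big]\,dS .
\]
This is positive at the lower turning value and negative at the upper one. Its derivative with respect to $\bar T$ is $S_s-S_l<0$. There is thus exactly one small/large black hole transition.
\end{itemize}

\subsubsection{Small Charge Regime}\label{sc}

For $\lambda>0$ and $Q<Q_*$, Eq.~\eqref{Qstar} shows that $V$ stays positive as $\rho\to0$. Hence $r_m=0$ and $T_0=\infty$.

\begin{itemize}
\item \textbf{Local stability}: By \eqref{pattern}, $T$ has a single minimum $T_{\min}$. It separates an unstable small branch from a stable large branch.

\item \textbf{Global stability}: Thermal AdS is neutral, so it does not belong to the ensemble at fixed $Q>0$. The zero-entropy limit of the family is a horizonless solution with a singular center and finite mass $M_0=\frac8{15}Q\sqrt{QE_m/\alpha}$. The difference $F_l-M_0=\int_0^{S_l}[T(S)-\bar T]\,dS$ is positive at $\bar T=T_{\min}$ and has derivative $-S_l$, so it changes sign once. If this solution is accepted as the reference state, there is exactly one Hawking--Page transition.

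\item \textbf{The threshold}: At $Q=Q_*$, put $\varepsilon=E/E_m$. As $\varepsilon\to1$ one has $V\simeq2(1-\varepsilon)$ and $\rho\simeq4\sqrt{\lambda/\alpha}\,(1-\varepsilon)$. The limiting temperature is finite:
\begin{equation}\label{T0star}
T_0=\frac1{8\pi}\sqrt{\frac\alpha\lambda}.
\end{equation}
\end{itemize}

\subsubsection{Negative Coupling}\label{nc}

For $\lambda<0$ the solution ends at $z=-\frac13$, where
\begin{equation}
\rho=\frac43\sqrt{\frac Q{\alpha E_m}},\qquad
V=1-\frac{1+27\eta}{3\alpha}\,QE_m,\qquad
D=\frac{5-9\eta}{3\alpha}\,E_m .
\end{equation}
The relevant charges are now
\begin{equation}\label{Qneg}
Q_1=\frac{3\alpha\sqrt{12|\lambda|}}{5-9\eta},\qquad
Q_*=\frac{3\alpha\sqrt{12|\lambda|}}{1+27\eta},
\end{equation}
with the convention $Q_*=\infty$ for $\eta\le-\frac1{27}$. For $Q\ge Q_*$ we have $T_0=0$. For $Q<Q_*$ the limit is finite and positive:
\begin{equation}\label{T0neg}
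T_0=\frac3{16\pi}\sqrt{\frac{\alpha E_m}{Q}}\left(1-\frac{1+27\eta}{3\alpha}\,QE_m\right).
\end{equation}

\section{Topological Classification of Phase Transitions}\label{sec3}

\subsection{Generalized Free Energy and the Vector Field}

Following Ref.~\cite{WLM1}, we introduce an inverse bath temperature $\tau$ and an angle $\Theta\in(0,\pi)$, and set
\begin{equation}
\mathcal F=M-\frac S\tau,\qquad
\phi=\left(\frac{\partial\mathcal F}{\partial r_h},\,-\cot\Theta\csc\Theta\right).
\end{equation}
The first law gives $\phi^{r_h}=(dS/dr_h)(T-1/\tau)$. The zeros of $\phi$ are thus the black holes with $T=1/\tau$, placed at $\Theta=\pi/2$. At a simple zero the Jacobian is $(dS/dr_h)(dT/dr_h)$, so the winding number is $w=\mathrm{sign}\,C_P$. The topological number is $W=\sum_iw_i$.

\subsection{Asymptotic Analysis and Boundary Behavior}

Take $1/\tau$ different from $T_0$ and from the turning values of $T$. Consecutive zeros have opposite winding numbers, so their sum depends only on the signs of $T-1/\tau$ at the two ends of the family~\cite{WLM2,Wu3}. Since $T\to\infty$ at large radius,
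\begin{equation}\label{Wrule}
W=\begin{cases}+1,&1/\tau>T_0,\\ 0,&1/\tau<T_0.\end{cases}
\end{equation}
In the terminology of Ref.~\cite{WLM2}, $T_0=0$ is Case~III, or $W^{1+}$, the van der Waals class. Likewise $T_0=\infty$ is Case~IV, or $W^{0-}$, the Hawking--Page class. For finite positive $T_0$ we need three further labels~\cite{Wu2,Yin}:
\begin{itemize}
\item $W^{0-\leftrightarrow1+}$: the innermost branch is unstable.
\item $\overline W^{\,0-\leftrightarrow1+}$: the innermost branch is stable, and some black holes have $T<T_0$.
\item $\overline W^{\,1+}$: the innermost branch is stable, and no black hole has $T<T_0$.
\end{itemize}

\medskip\noindent\textbf{Result 1.} \emph{For all $Q>0$, $P>0$ and $\lambda\neq0$ with $\alpha>0$, the admissible black holes of the Palatini formulation are classified by Table~\ref{tab}. In particular, they belong to the Hawking--Page class if and only if $Q^2<4\lambda$.}

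\medskip
The next three subsections establish the rows of the table.

\begin{table}[ht]
\centering
\caption{Classification of the exact solution. The charge $Q_c$ is given in \eqref{Qc}. For $\lambda<0$, the charges $Q_1$ and $Q_*$ are given in \eqref{Qneg} and $Q_2$ in \eqref{Q2}. The entry $0\to1$ means that $W$ jumps as $1/\tau$ rises through $T_0$. In the last two rows there are three branches exactly when $Q<Q_c$.}
\label{tab}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcccl}
\toprule
Coupling & Charge & $T_0$ & Branches & $W$ & Class\\
\midrule
$\lambda>0$ & $Q<2\sqrt\lambda$ & $\infty$ & $(-,+)$ & $0$ & $W^{0-}$\\
 & $Q=2\sqrt\lambda$, $\eta<1$ & \eqref{T0star} & $(-,+)$ & $0\to1$ & $W^{0-\leftrightarrow1+}$\\
 & $Q=2\sqrt\lambda$, $\eta\ge1$ & \eqref{T0star} & $(+)$ & $0\to1$ & $\overline W^{\,1+}$\\
 & $2\sqrt\lambda<Q<Q_c$ & $0$ & $(+,-,+)$ & $+1$ & $W^{1+}$\\
 & $Q>2\sqrt\lambda$, $Q\ge Q_c$ & $0$ & $(+)$ & $+1$ & $W^{1+}$\\
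\midrule
$\lambda<0$ & $Q\le Q_1$ & \eqref{T0neg} & $(-,+)$ & $0\to1$ & $W^{0-\leftrightarrow1+}$\\
 & $Q_1<Q<Q_2$ & \eqref{T0neg} & $(+,-,+)$ & $0\to1$ & $\overline W^{\,0-\leftrightarrow1+}$\\
 & $Q_2\le Q<Q_*$ & \eqref{T0neg} & $(+,-,+)$ or $(+)$ & $0\to1$ & $\overline W^{\,1+}$\\
 & $Q\ge Q_*$ & $0$ & $(+,-,+)$ or $(+)$ & $+1$ & $W^{1+}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Topological Study for the Large $Q$ Regime}

For $\lambda>0$ and $Q>2\sqrt\lambda$ we found $T_0=0$. Equation~\eqref{Wrule} gives $W=+1$ at every temperature, and \eqref{pattern} gives the branches.

For $\lambda=0.001$ the threshold is $2\sqrt\lambda\approx0.063$, about half the first-order estimate. The example $Q=0.1$, $P=0.01$ was assigned $W=0$ in Ref.~\cite{RS}. At this pressure $Q_c\approx0.82$, so the exact solution has the pattern $(+,-,+)$ and $W=+1$.

\subsection{Topological Study for the Small $Q$ Regime}

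For $\lambda>0$ and $Q<2\sqrt\lambda$ we found $T_0=\infty$, so $W=0$ at every temperature. There is no zero for $1/\tau<T_{\min}$. For $1/\tau>T_{\min}$ there are exactly two, with $w=(-1,+1)$.

At $Q=2\sqrt\lambda=Q_1$ the limit $T_0$ is finite. The pattern \eqref{pattern} is $(-,+)$ for $\eta<1$, where $Q_1<Q_c$, and $(+)$ for $\eta\geq1$, where $Q_1=Q_c$. This completes the upper part of the table.

\subsection{Topological Study for Negative Coupling}\label{tneg}

Section~\ref{nc} gives $T_0$, and \eqref{pattern} gives the branches. It remains to decide when some black hole is colder than $T_0$. Write $1/\rho=\sqrt{\alpha/Q}\;a(E)$, where $a=\sqrt E/(1-z)$ increases on $(0,E_m)$. Integrating \eqref{slope} for the function $T=V/(4\pi\rho)$ gives
\begin{equation}
4\pi\big[T(E)-T(E_m)\big]=\sqrt{\frac\alpha Q}\int_E^{E_m}(QD-1)\,da .
\end{equation}
The left side is negative for some $E$ if and only if $Q<Q_2$, where
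\begin{equation}\label{Q2}
\frac1{Q_2}=\min_{0<E<E_m}\ \frac{\int_E^{E_m}D\,da}{a(E_m)-a(E)} .
\end{equation}
The quotient is an average of $D$. It diverges as $E\to0$, tends to $D(E_m)$ as $E\to E_m$, is smaller than $D(E_m)$ at $E=E_c$, and always exceeds $D(E_c)$. The minimum is therefore attained, and $Q_1<Q_2<Q_c$.

For $Q<Q_2$ the function $T$ has an interior minimum below $T(E_m)$. Turning values are positive, so $T(E_m)>0$ and $Q<Q_*$. Hence $Q_2\le Q_*$, and Result~1 is proved. In particular, the subclass recently found in Ref.~\cite{Yin} occupies a non-empty interval of charges for every allowed negative coupling and every pressure.

\subsection{Topological Study of the Metric Formulation}\label{tmetric}

We now set $\kappa=1$ and $\lambda>0$. These are the field equations whose first-order solution was used in Ref.~\cite{RS}. The extremality threshold carries over unchanged.

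\medskip\noindent\textbf{Result 2.} \emph{In both formulations, a degenerate horizon with $S>0$ requires $Q>2\sqrt\lambda$. For each such charge its radius and electric field are unique and independent of the formulation, and they define an exact $AdS_2\times S^2$ solution.}

\medskip
Indeed, at a point with $B=B'=0$, Eqs.~\eqref{eom1} and \eqref{eom2} give $V=\partial_EV=0$ for either value of $\kappa$, as in the entropy function method~\cite{Sen}. By \eqref{mono} and \eqref{Qstar}, these equations have one solution with $z<1$ if $Q>2\sqrt\lambda$, and none otherwise. These constant values of $\rho$ and $E$, with $B=x^2\,\partial_\rho V/(2\rho)$, solve all four field equations.

The absence of an extremal horizon does not, however, lead to Case~IV. Put
\[
q=\frac{Q}{2\sqrt\lambda},\qquad K=\frac{\alpha}{8\lambda}=|\Lambda|+\frac1{8\lambda}.
\]

\noindent\textbf{Result 3.} \emph{Let $\lambda>0$ and $0<Q\ne2\sqrt\lambda$. There is a constant $C$, depending only on $\lambda$, $l$ and $Q$, such that every admissible black hole of the metric formulation satisfies}
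\begin{equation}\label{Tbound}
T\le C\,(1+Kr_h^2).
\end{equation}
\emph{The temperature cannot diverge at a finite or vanishing horizon radius, so these black holes do not realize the Hawking--Page class.}

\medskip
For the proof, let $\varepsilon=2\sqrt\lambda\,E=\sqrt{1-e^{-2\chi}}\in(0,1)$. Its derivative $\varepsilon_\chi=(1-\varepsilon^2)/\varepsilon$ is positive and decreases with $\chi$. Then
\begin{equation}\label{VU}
V=1-q\varepsilon-\frac{\rho^2}{8\lambda}+Kr^2,\qquad
U\equiv\frac12\,\partial_\chi V\big|_\rho=Kr^2-\frac q2\,\varepsilon_\chi .
\end{equation}
Since $\rho<r$, we have
\begin{equation}\label{Vb}
1-q+|\Lambda|r^2\le V\le1+Kr^2 .
\end{equation}
By \eqref{TS}, it suffices to bound $\rho_h\rho_h'$ below by a positive constant. All constants below depend only on $\lambda$, $l$ and $Q$.

From $\rho''\le0$ and $\rho'\to1$ we get $\rho'\ge1$. We may therefore use $s=\ln\rho$ as a coordinate, and a dot denotes $d/ds$. Define
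\[
y=-\dot\chi,\qquad \sigma=B\rho\rho',\qquad u=B\rho'^2 .
\]
The functions $\sigma$ and $u$ vanish on the horizon and are positive outside it. The field equations give
\begin{gather}
\sigma'=V,\qquad(\sigma y)'=U,\qquad \frac{d\ln\rho'}{ds}=-y^2,\qquad\frac{d\ln r}{ds}=1-y,\label{sys1}\\
u\,\dot y=U-Vy,\qquad \dot u=V-(1+y^2)\,u.\label{sys2}
\end{gather}
Admissibility requires $\chi>0$ everywhere and $\chi\to0$ at infinity. Fix the constants
\[
c=\frac{2K}{|\Lambda|}>2,\qquad k=\frac{|\Lambda|}{4(3+c^2)},\qquad \rho_+^2=\max\left(8\lambda,\frac{2q}{k}\right).
\]
For $\rho\ge\rho_+$ we have $|\Lambda|r^2\ge2q$, and \eqref{VU} and \eqref{Vb} imply
\begin{equation}\label{outer}
\tfrac12|\Lambda|r^2\le V\le Kr^2,\qquad U\le cV,\qquad U>0\ \text{ whenever }\chi\ge1 .
\end{equation}

\medskip\noindent\emph{Step 1. At any exterior point $s_0$ with $\rho_0\ge\rho_+$ and $0\le y\le c$, one has $\chi\le c+2$.}

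The idea is that a larger value of $\chi$ would overshoot zero on the way out. Suppose $\chi(s_0)>c+2$. Since $[\sigma(c-y)]'=cV-U\ge0$, we have $y\le c$ for all $s\ge s_0$. Thus $\chi>2$ on $[s_0,s_0+1]$. Let $\bar s>s_0+1$ be the first later point with $\chi=1$. Up to $\bar s$ we have $(\sigma y)'=U>0$, so $y\ge0$.

As long as $y$ has stayed in $[0,c]$, Eqs.~\eqref{sys2} and \eqref{outer} give
\[
\frac d{ds}\frac u{\rho^2}\ge\frac{|\Lambda|}2-(3+c^2)\frac u{\rho^2}.
\]
Under the same condition, integration from $s_0$ yields
\begin{equation}\label{ulow}
u\ge k\rho^2\qquad\text{for } s\ge s_0+1 .
\end{equation}
Now $\int_{s_0+1}^{\bar s}y\,ds>1$, while $\int_{s_0}^\infty(\rho_0/\rho)\,ds=1$. So there is a point $s_*\in[s_0+1,\bar s]$ with $y(s_*)>y_*$, where $y_*=\rho_0/\rho(s_*)<1$.

Suppose that $y$ later reaches $y_*/2$. Take the first such point, and the interval ending there on which $y$ passes from $y_*$ to $y_*/2$ while staying between these values. On it, \eqref{ulow} holds and $u\dot y\ge U-V\ge-\frac q2\varepsilon_\chi$. Since $\dot\varepsilon=-y\varepsilon_\chi\le0$,
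\[
\frac{d(y^2)}{ds}\ge\frac{q\,\dot\varepsilon}{u}\ge\frac{q\,\dot\varepsilon}{k\rho(s_*)^2}.
\]
The total change of $\varepsilon$ is less than $1$, so $\frac34y_*^2\le q/[k\rho(s_*)^2]$. This says $\rho_0^2\le4q/(3k)$, which contradicts $\rho_0\ge\rho_+$.

Hence $y>y_*/2$ for all $s\ge s_*$, and $\chi$ reaches zero at a finite radius. This contradicts admissibility, and Step~1 follows.

\medskip\noindent\emph{Step 2. Everywhere on and outside the horizon,}
\begin{equation}\label{key}
\rho\rho'\ge\min\left(\rho_+,\gamma r^2\right),\qquad \gamma=e^{-2(c+2)}/\rho_+ .
\end{equation}

For $\rho\ge\rho_+$ this follows from $\rho'\ge1$, so assume $\rho_h<\rho_+$. Let $s_0$ be the first point with $\rho\ge\rho_+$ and $0\le y\le c$. It exists, because neither $y<0$ nor $y>c$ can persist forever when $\chi\to0^+$. Between $\rho_+$ and this point,
\[
\frac d{ds}\ln\left(\rho'e^{-2\chi}\right)=y(2-y)\le0 .
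\]
Step~1 and $\rho'\ge1$ then give $\rho'e^{-2\chi}\ge e^{-2(c+2)}$ at $\rho_+$. Equivalently, $\rho\rho'/r^2\ge\gamma$ there. This inequality extends to all smaller $\rho$, because
\[
\frac d{ds}\ln\frac{\rho\rho'}{r^2}=-(1-y)^2\le0 .
\]

\medskip\noindent\emph{Step 3. The case $q>1$.}

Put $r_1^2=(q-1)/(2K)$. We claim that $\rho_h\rho_h'\ge\min(\rho_+,\gamma r_1^2)$. If $r_h\ge r_1$, this follows from \eqref{key}. Otherwise, from the horizon to the first point with $r=r_1$,
\[
[\sigma(1+y)]'=V+U\le1-q\,\frac{1+\varepsilon^2}{2\varepsilon}+2Kr^2\le1-q+2Kr^2\le0 .
\]
Thus $y\le-1$ on this interval, and $d\ln(\rho\rho')/ds=1-y^2\le0$. So $\rho_h\rho_h'$ is at least the value of $\rho\rho'$ at $r=r_1$, and \eqref{key} proves the claim.

\medskip\noindent\emph{Step 4. The case $q<1$.}

Here we bound $\rho_h$ itself, which suffices because $\rho_h'\ge1$. Put $\delta=(1-q)/2$ and $\rho_1^2=8\lambda\delta<\rho_+^2$. We may assume $\rho_h<\rho_1$. By \eqref{Vb}, $V>|\Lambda|r^2$ everywhere, and \eqref{sys1} gives
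\begin{equation}\label{avg}
y=\frac{\int_{x_h}^xU\,dx}{\int_{x_h}^xV\,dx}.
\end{equation}
So $y$ is a weighted average of $U/V$, and $y\le c$ everywhere. Between $\rho_+$ and the point $s_0$ of Step~2 we must then have $y<0$, so $\chi(\rho_+)\le\chi(s_0)\le c+2$. Consequently
\[
\chi(\rho_1)\le\chi_1\equiv c+2+c\ln(\rho_+/\rho_1).
\]

For $\rho\le\rho_1$ we have $V\ge\delta+Kr^2$, and hence $U/V\le Kr^2/(\delta+Kr^2)<1$. By \eqref{avg}, $y<1$, so $r$ increases on this interval. The bound on $U/V$ then increases as well, and \eqref{avg} improves to $y\le Kr^2/(\delta+Kr^2)$. This is equivalent to
\[
\frac d{ds}\left(\delta\chi+\tfrac12Kr^2\right)=-\delta y+Kr^2(1-y)\ge0 .
\]
Therefore $\chi\le\chi_m\equiv\chi_1+K\rho_1^2e^{2\chi_1}/(2\delta)$ for all $\rho\le\rho_1$.

Finally, let $b=\varepsilon_\chi(\chi_m)>0$, and choose $\rho_2\in(0,\rho_1]$ with $K\rho_2^2e^{2\chi_m}\le\min(1,qb/4)$. If $\rho_h<\rho_2$, then $U\le-qb/4$ and $0<V\le2$ on $[\rho_h,\rho_2]$. By \eqref{avg}, $\dot\chi\ge qb/8$ there. As $0<\chi\le\chi_m$, we obtain in every case
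\begin{equation}
\rho_h\ge\rho_2\exp\left(-\frac{8\chi_m}{qb}\right).
\end{equation}
This completes the proof of Result~3. Step~4 also shows that for $0<Q<2\sqrt\lambda$ the entropy is bounded away from zero, in contrast with the Palatini solution.

\section{Conclusion}\label{sec4}

We have studied the thermodynamic topology of the Ricci--Maxwell coupling with no expansion in $\lambda$. In the Palatini formulation the classification is complete:
\begin{itemize}
\item For \textbf{large charges}, $Q>2\sqrt\lambda$, one has $W=+1$. There is a single first-order transition at each pressure below the critical value \eqref{Pc}.
\item For \textbf{small charges}, $Q<2\sqrt\lambda$, one has $W=0$ with exactly two branches, at every pressure.
\item At the \textbf{threshold}, and for \textbf{negative coupling} with $Q<Q_*$, the number $W$ jumps from $0$ to $1$ at the temperature \eqref{T0star} or \eqref{T0neg}, respectively.
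\end{itemize}

\noindent Comparison with the metric formulation leads to two conclusions:
\begin{enumerate}
\item \textbf{The threshold is common to both formulations.} Extremal near-horizon geometries of positive entropy exist precisely for $Q>2\sqrt\lambda$.
\item \textbf{The charged Hawking--Page class is not.} The effect proposed in Ref.~\cite{RS} is realized exactly in the Palatini theory, for $Q^2<4\lambda$. In the metric theory it is excluded for admissible black holes with $0<Q\neq2\sqrt\lambda$. Since the two theories agree to first order, first-order data cannot determine the class.
\end{enumerate}

Result~3 constrains every admissible solution of the metric theory, but it does not show that a continuous family of exact charged solutions exists. We therefore do not assign a value of $W$ to that theory. This existence question remains open, as do the cases $Q=2\sqrt\lambda$ and $\lambda<0$ of the metric formulation. Our results also take the action \eqref{action} as exact. If it is only a truncated effective action, higher-order operators can affect the smallest black holes when $Q^2\lesssim|\lambda|$.

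\vspace{0.6cm}
\noindent{\large\bf Data Availability} All results are analytic. The decimal values quoted for the exact solution are evaluations of closed formulas.

\begin{thebibliography}{99}
\bibitem{HP} S.~W. Hawking and D.~N. Page, Commun. Math. Phys. \textbf{87}, 577 (1983).
\bibitem{CEJM} A. Chamblin, R. Emparan, C.~V. Johnson and R.~C. Myers, Phys. Rev. D \textbf{60}, 064018 (1999).
\bibitem{KM} D. Kubiz\v n\'ak and R.~B. Mann, JHEP \textbf{07}, 033 (2012).
\bibitem{WLM1} S.-W. Wei, Y.-X. Liu and R.~B. Mann, Phys. Rev. Lett. \textbf{129}, 191101 (2022).
\bibitem{WLM2} S.-W. Wei, Y.-X. Liu and R.~B. Mann, ``Universal topological classifications of black hole thermodynamics,'' arXiv:2409.09333.
\bibitem{Wu1} D. Wu, S.-Y. Gu, X.-D. Zhu, Q.-Q. Jiang and S.-Z. Yang, JHEP \textbf{06}, 213 (2024).
\bibitem{Wu2} D. Wu, W. Liu, S.-Q. Wu and R.~B. Mann, ``Novel topological classes in black hole thermodynamics,'' arXiv:2411.10102.
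\bibitem{Wu3} D. Wu, ``Projections and topological classification of black hole thermodynamics,'' arXiv:2607.07364.
\bibitem{Yin} D. Yin, Q.-Q. Liang, Y.-D. Wan and L.-Y. Zhang, ``Thermodynamic topological phase transition in two-charge STU--AdS black holes: the $\overline W^{\,0-\leftrightarrow1+}$ subclass,'' arXiv:2612.22131.
\bibitem{review} S.-W. Wei and Y.-X. Liu, ``Topology of black hole thermodynamics: A brief review,'' arXiv:2605.00037.
\bibitem{BL} A.~B. Balakin and J.~P.~S. Lemos, Class. Quantum Grav. \textbf{22}, 1867 (2005).
\bibitem{BBL} A.~B. Balakin, V.~V. Bochkarev and J.~P.~S. Lemos, ``Non-minimal coupling for the gravitational and electromagnetic fields: black hole solutions and solitons,'' arXiv:0712.4066.
\bibitem{BLZ} A.~B. Balakin, J.~P.~S. Lemos and A.~E. Zayats, ``Magnetic black holes and monopoles in a nonminimal Einstein-Yang-Mills theory with a cosmological constant: Exact solutions,'' arXiv:1603.02676.
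\bibitem{CM} P.~A. Cano and \'A. Murcia, ``Exact electromagnetic duality with nonminimal couplings,'' arXiv:2105.09868.
\bibitem{RT} J.~G. Russo and P.~K. Townsend, ``Black holes and causal nonlinear electrodynamics,'' arXiv:2601.07789.
\bibitem{BI} M.~S. Ali, H. El Moumni, J. Khalloufi and K. Masmar, ``Topology of Born-Infeld-AdS black hole phase transitions: Bulk and CFT sides,'' arXiv:2306.11212.
\bibitem{RS} F. Rahmani and M. Sadeghi, ``Topological classification of a $4D$ AdS black hole with non-minimal Maxwell coupling,'' arXiv:2512.20799.
\bibitem{AOOR} V.~I. Afonso, G.~J. Olmo, E. Orazi and D. Rubiera-Garcia, ``Mapping nonlinear gravity into General Relativity with nonlinear electrodynamics,'' arXiv:1807.06385.
\bibitem{Palais} R.~S. Palais, Commun. Math. Phys. \textbf{69}, 19 (1979).
\bibitem{Wald} R.~M. Wald, Phys. Rev. D \textbf{48}, R3427 (1993).
\bibitem{Kr1} S.~I. Kruglov, ``Nonlinear electrodynamics and black holes,'' arXiv:1504.03941.
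\bibitem{Kr2} S.~I. Kruglov, ``Rational nonlinear electrodynamics of AdS black holes and extended phase space thermodynamics,'' arXiv:2210.06344.
\bibitem{Sen} A. Sen, JHEP \textbf{09}, 038 (2005).
\end{thebibliography}

\end{document}
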